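\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Db}{\bar{D}}

\begin{document}

\title[Holonomy under the Ricci flow]{A short proof that holonomy cannot contract under the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kotschwar's theorem that the restricted holonomy group of a complete Ricci flow with bounded curvature cannot become smaller in finite time. In Uhlenbeck's gauge, the part of the connection orthogonal to the final holonomy algebra satisfies a single degenerate heat inequality, and the Agmon--Nirenberg argument applies to that inequality directly. The proof uses no prolonged system, Carleman estimate, analyticity, or earlier uniqueness theorem. It treats the full holonomy group at the same time.
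\end{abstract}
\maketitle

\section{Introduction}

Let $M^n$ be a connected manifold and let $g(t)$, $0\le t\le T$, be a smooth family of complete metrics on $M$ satisfying
\begin{equation}\label{eq:rf}
 \frac{\partial}{\partial t}g=-2\Rc(g),\qquad |\Rm|\le K_0 .
\end{equation}
Hamilton \cite{H4D,HSing} observed that the restricted holonomy group $\Hol^0(g(t))$ cannot grow as $t$ increases. Kotschwar \cite{KHol} proved that it cannot shrink either. Thus a solution cannot turn into a K\"ahler metric or a local product at some positive time. The purpose of this paper is to give a direct proof of Kotschwar's theorem.

Holonomy groups at different times preserve different inner products, so they must be compared through an isometry. We use Uhlenbeck's (see \cite{H4D}), which is defined in each fiber of $TM$ by the linear equation
\begin{equation}\label{eq:u}
 \frac{\partial}{\partial t}u_t=\Rc(g(t))\circ u_t,\qquad u_T=\Id .
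\end{equation}
By \eqref{eq:rf}, $g(t)(u_tY,u_tZ)$ is independent of $t$, so $u_t$ maps $(TM,g(T))$ isometrically to $(TM,g(t))$.

\begin{theorem}\label{thm:main}
For every $p\in M$ and $t\in[0,T]$,
\[
 u_t^{-1}\Hol^0_p(g(t))\,u_t\subset \Hol^0_p(g(T)).
\]
The same inclusion holds for the full holonomy groups.
\end{theorem}

The first assertion is the main result, Theorem 1.1, of \cite{KHol}. The second was later deduced from the invariance of $\Hol^0$ by Cook and Kotschwar \cite{CK}. Our proof also yields the other two forms of the result given in \cite[Theorems 1.3 and 1.4]{KHol}.

\begin{corollary}\label{cor:tensors}
If a tensor field $\eta$ is parallel for $g(T)$, then $(u_t)_*\eta$ is parallel for $g(t)$ for every $t\in[0,T]$.
\end{corollary}

\begin{theorem}\label{thm:forms}
Call a subbundle $\Hc\subset\wedge^2T^*M$ \emph{adapted} to a metric $g$ if it is $g$-parallel, is closed under the Lie bracket which $g$ induces on two-forms, and contains the image of $\Rm(g)$. If $\Hc$ is adapted to $g(T)$, then, for every $t\in[0,T]$, it is adapted to $g(t)$ and $\hol_p(g(t))\subset\Hc_p$ for all $p$.
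\end{theorem}

Section \ref{sec:motivation} compares the method with earlier work. In Section \ref{sec:reduction} we reduce these statements to the vanishing of a one-form $a$. We find the equation for $a$ in Section \ref{sec:equation} and prove that $a=0$ in Section \ref{sec:bu}. An appendix recovers Hamilton's opposite inclusion from the same computation.

Besides basic holonomy theory and volume comparison, we use only Shi's estimates \cite{Shi}: a complete solution of \eqref{eq:rf} satisfies
\begin{equation}\label{eq:shi}
 |\nabla^{m}\Rm|\le C(m,n,K_0,T)\,t^{-m/2}\quad\text{on } M\times(0,T].
\end{equation}
We need these for $m=1,2$.

\section{Motivation: doing without ellipticity}\label{sec:motivation}

\subsection{Earlier approaches}
The proof in \cite{KHol} transports the projection $\widehat P$ onto $\hol(g(T))^\perp$ backward in time and seeks strictly parabolic equations for the corresponding part of the curvature. To obtain a closed system it needs four tensors,
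\[
 \Rm\circ\widehat P,\qquad \nabla\Rm\circ\widehat P,\qquad \nabla\widehat P,\qquad \nabla\nabla\widehat P,
\]
and an analysis of the reaction terms in the evolution of $\Rm$ and $\nabla\Rm$. It then applies the backward uniqueness theorem for PDE--ODE systems of \cite{KBU}, which rests on Carleman estimates. In \cite{KShort}, Kotschwar reproved that uniqueness theorem with the energy quotient of Agmon and Nirenberg \cite{AN}. This shortens the last step but leaves the four-tensor system in place.

Another route is through analyticity in time, which for \eqref{eq:rf} was proved in \cite{KTA} by estimating the derivatives of curvature of all orders. Liao \cite{Liao} has recently studied holonomy under Chern--Ricci flows along such lines, using the fact that all time derivatives of the pulled-back connection take values in its holonomy algebra.

\subsection{A model equation}
Suppose a one-form $b(t)$ on a closed Riemannian manifold solves $\dot b=-d^*db$. This equation is not strictly parabolic. Even so, as long as $b\neq0$,
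\[
 \frac{d^2}{dt^2}\log\|b\|^2
 =4\,\frac{\|d^*db\|^2\|b\|^2-(d^*db,b)^2}{\|b\|^4}\ge0,
\]
so $b$ cannot reach zero in finite time. The argument tolerates errors bounded by $|b|+|db|$, although not errors involving the full derivative $\nabla b$.

Our observation is that the holonomy problem already has this form when the unknown is the connection. The connection evolves by the Yang--Mills heat equation, and the one nonlinear term that would produce a full derivative can be absorbed into $d$ as a term of order zero.

The other ingredients are known. The use of the splitting $\hol\oplus\hol^\perp$ comes from \cite{KHol}. The evolution of the connection appears in \cite{HHarnack}, \cite[Lemma 4.3]{KHol}, and \cite[Proposition 3.1]{CK}. Our unknown is, up to sign, the intrinsic torsion of the transported holonomy reduction; see \cite{FLMS} for the evolution of torsion under general flows. The quotient argument of Section \ref{sec:bu} is that of \cite{AN}, with an exponential weight as in \cite{KShort}.

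\section{Non-contraction as the vanishing of a one-form}\label{sec:reduction}

\subsection{Connections on a fixed bundle}
Put $h=g(T)$, and let $\gf$ be the bundle of $h$-skew endomorphisms of $TM$. We give $\gf$ the inner product $\langle\xi,\eta\rangle=-\operatorname{tr}(\xi\eta)$, for which each map $[\xi,\cdot\,]$ is skew. Let $\nabla$ and $R$ be the Levi-Civita connection and curvature of $g(t)$, and let $\Db$ be the Levi-Civita connection of $h$. Define
\[
 D=u_t^{-1}\circ\nabla\circ u_t,\qquad A=D-\Db,\qquad F(X,Y)=u_t^{-1}R(X,Y)u_t .
\]
The connection $D$ is compatible with $h$ and has curvature $F$. Thus $A$ and $F$ are $\gf$-valued forms, and $A(T)=0$.

\begin{theorem}\label{thm:core}
Let $\Hc\subset\gf$ be a $\Db$-parallel bundle of subalgebras in which $F(T)$ takes its values. Then $A(t)$ and $F(t)$ take their values in $\Hc$ for all $t\in[0,T]$.
\end{theorem}

In other words, let $P$ be the orthogonal projection of $\gf$ onto $\Kc=\Hc^\perp$. We must show that
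\[
 a=PA\qquad\text{and}\qquad f=PF
\]
vanish. Note that $P$ is independent of $t$ and that $\Db P=0$.

\subsection{Consequences of Theorem \ref{thm:core}}
We recall the facts about holonomy that we need \cite[Chapter II]{KN}. For any metric, $\Hol^0_p$ is a connected Lie subgroup of the orthogonal group of $T_pM$. By the Ambrose--Singer theorem, its Lie algebra $\hol_p$ is spanned by the parallel translates to $p$ of the curvature endomorphisms. In particular, the algebras $\hol_p(h)$ form a bundle $\Hc$ to which Theorem \ref{thm:core} applies.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:tensors}]
Take $\Hc=\hol(h)$. Let $\gamma:[0,1]\to M$ be a piecewise smooth loop at $p$, and let $\tau_s$ be $\Db$-parallel transport along $\gamma|_{[0,s]}$. Then $D$-parallel transport is $\tau_sk(s)$, where
\[
 k'(s)=-\big(\tau_s^{-1}A(\gamma'(s))\tau_s\big)k(s),\qquad k(0)=\Id .
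\]
By Theorem \ref{thm:core}, the coefficient lies in $\hol_p(h)$. The equation can therefore be solved in the Lie group $\Hol_p^0(h)$, and so $k(1)\in\Hol_p^0(h)$. Thus $\tau_1k(1)$ lies in $\Hol_p(h)$, and in $\Hol^0_p(h)$ if $\gamma$ is null-homotopic. Since $g(t)$-parallel transport around $\gamma$ is $u_t\tau_1k(1)u_t^{-1}$, this proves the theorem.

A $\Db$-parallel tensor $\eta$ is annihilated by $\hol(h)$. Hence $D\eta=\Db\eta+A\cdot\eta=0$, which is the corollary.
\end{proof}

The next proof is not needed for Theorem \ref{thm:main}. Its algebraic step is a version of the computation in \cite[Lemma 3.6]{KHol}.

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Identify $\wedge^2T^*M$ with $\gf$ by means of $h$. By Theorem \ref{thm:core}, $\Hc$ is $D$-parallel and contains the values of $F$. So $(u_t)_*\Hc$ is adapted to $g(t)$, and it contains $\hol(g(t))$ by the Ambrose--Singer theorem. It remains to show that $u_t^*\Hc=\Hc$ as bundles of two-forms.

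Fix an $h$-orthonormal basis $\{e_i\}$ of $T_pM$. Let $R_{ijkl}$ and $S_{jk}=R_{ijki}$ be the components of the curvature and Ricci tensors of $g(t)$ in the basis $\{u_te_i\}$. For a fixed two-form $\omega$, the matrix $\xi$ of $u_t^*\omega$ satisfies $\dot\xi=S\xi+\xi S$. At a given time, diagonalize the curvature operator to write $R_{ijkl}=\sum_\alpha\lambda_\alpha\psi^\alpha_{ij}\psi^\alpha_{kl}$ with $\psi^\alpha\in\Hc_p$. Then $S=\sum\lambda_\alpha(\psi^\alpha)^2$. The first Bianchi identity gives $2R_{ijkl}\xi_{jk}=-R_{jkil}\xi_{jk}$, that is, $2\sum\lambda_\alpha\psi^\alpha\xi\psi^\alpha=-\sum\lambda_\alpha\langle\psi^\alpha,\xi\rangle\psi^\alpha$. Therefore
\[
 S\xi+\xi S=\sum_\alpha\lambda_\alpha\big([\psi^\alpha,[\psi^\alpha,\xi]]-\langle\psi^\alpha,\xi\rangle\psi^\alpha\big).
\]
The right side lies in $\Hc_p$ whenever $\xi$ does, so the linear equation for $\xi$ preserves $\Hc_p$.
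\end{proof}

\section{A degenerate heat inequality}\label{sec:equation}

\subsection{Notation}
The form indices of a $\gf$-valued form are always measured and differentiated using $g(t)$. Its values are differentiated using $D$ or $\Db$, as indicated. For example,
\begin{equation}\label{eq:DDb}
 D_iF_{jk}=\Db_iF_{jk}+[A_i,F_{jk}].
\end{equation}
A dot denotes the time derivative of a tensor. Components are taken afterward, in a $g(t)$-orthonormal frame, and repeated indices are summed. For two-forms we set $\langle\alpha,\beta\rangle=\frac12\langle\alpha_{ij},\beta_{ij}\rangle$. Our sign convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\subsection{The equations for $A$ and $a$}

\begin{lemma}\label{lem:ym}
The forms $A$ and $F$ satisfy
\begin{align}
 F_{ij}&=F(T)_{ij}+\Db_iA_j-\Db_jA_i+[A_i,A_j],\label{eq:structure}\\
 \dot A_j&=D_iF_{ij}.\label{eq:ym}
\end{align}
\end{lemma}

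\begin{proof}
The first equation is the usual formula for the curvature of $\Db+A$. For the second, differentiate the definition of $D$ using \eqref{eq:u}. This gives $u_t\dot A(X)u_t^{-1}=\dot\nabla_X+\nabla_X\Rc$. The variation of the Levi-Civita connection under \eqref{eq:rf} is
\[
 g(\dot\nabla_XY,Z)=-(\nabla_X\Rc)(Y,Z)-(\nabla_Y\Rc)(X,Z)+(\nabla_Z\Rc)(X,Y).
\]
Hence, by the contracted second Bianchi identity,
\begin{align*}
 g\big(u_t\dot A(X)u_t^{-1}Y,Z\big)&=(\nabla_Z\Rc)(X,Y)-(\nabla_Y\Rc)(X,Z)\\
 &=g\big((\nabla_{e_i}R)(e_i,X)Y,Z\big).\qedhere
\end{align*}
\end{proof}

We now apply $P$ to these two equations. Set $c=A-\frac12a$, and define a time-dependent linear operator on $\Kc$-valued one-forms by
\[
 (Lb)_{ij}=\Db_ib_j-\Db_jb_i+P\big([c_i,b_j]-[c_j,b_i]\big).
\]
This operator takes the place of $d$ in the model equation.

\begin{proposition}\label{prop:eq}
We have $f=La$. For each $\delta\in(0,T)$, the tensors $c$, $a$, $\dot a$, $L\dot a$, $f$, $\dot f$, and $\Db f$ are bounded on $M\times[\delta,T]$, and on this set
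\begin{equation}\label{eq:ineq}
 |\dot a_j-\Db_if_{ij}|\le C(|a|+|f|),\qquad |\dot f-L\dot a|\le C|a|
\end{equation}
for some constant $C$.
\end{proposition}

\begin{proof}
By the choice of $c$,
\[
 [A_i,A_j]=[c_i,a_j]-[c_j,a_i]+[A_i-a_i,A_j-a_j].
\]
The last bracket lies in $\Hc$, as does $F(T)_{ij}$. Applying $P$ to \eqref{eq:structure} therefore gives $f=La$.

By \eqref{eq:shi}, $F$, $DF$, and $D^2F$ are bounded on $M\times[\delta,T]$. By \eqref{eq:ym}, so are $\dot A$ and $D\dot A$. The metrics $g(t)$ are uniformly equivalent and $A(T)=0$, so $A$ is bounded. It follows that $\Db F$ and $\Db\dot A$ are bounded too. Since $\Db P=0$, this bounds $c$, $\dot c$, $a$, $\dot a$, $L\dot a$, $f$, and $\Db f$.

Next apply $P$ to \eqref{eq:ym}. By \eqref{eq:DDb}, and since $[A_i-a_i,F_{ij}-f_{ij}]\in\Hc$,
\begin{equation}\label{eq:adot}
 \dot a_j-\Db_if_{ij}=P[A_i,F_{ij}]=P\big([a_i,F_{ij}]+[A_i-a_i,f_{ij}]\big).
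\end{equation}
This gives the first inequality. Finally, $\Db_ib_j-\Db_jb_i$ is the exterior covariant derivative of $b$ with respect to the fixed connection $\Db$, and that operator is independent of $t$. Differentiating $f=La$ thus gives
\[
 (\dot f-L\dot a)_{ij}=P\big([\dot c_i,a_j]-[\dot c_j,a_i]\big).
\]
This proves the second inequality and the bound on $\dot f$.
\end{proof}

\section{Backward uniqueness for the inequality}\label{sec:bu}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Since $f=La$ and $a$ is continuous up to $t=0$, it suffices to show that $a=0$ on $M\times[\delta,T]$ for each $\delta\in(0,T)$. Constants below may depend on $\delta$, but not on $t$.

\smallskip
\emph{Step 1: The adjoint of $L$.}
By volume comparison, the volumes of $h$-balls grow at most exponentially. Fix $x_0\in M$ and put $\phi=\lambda\operatorname{dist}_h(x_0,\cdot)$, with $\lambda$ so large that $e^{-\phi}$ is integrable. The metrics are uniformly equivalent, so $|\nabla\phi|\le C$ almost everywhere at every time. Write
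\[
 (\alpha,\beta)=\int_M\langle\alpha,\beta\rangle\,e^{-\phi}\,d\mu_{g(t)},\qquad \|\alpha\|^2=(\alpha,\alpha),
\]
and define the bounded $\Kc$-valued one-form
\[
 w_j=-\Db_if_{ij}+(\nabla_i\phi)f_{ij}-P[c_i,f_{ij}].
\]
Let $b$ be $a$ or $\dot a$. The locally Lipschitz vector field $V_i=e^{-\phi}\langle f_{ij},b_j\rangle$ satisfies
\[
 \operatorname{div}V=e^{-\phi}\big(\langle f,Lb\rangle-\langle w,b\rangle\big).
\]
Both $V$ and $\operatorname{div}V$ are integrable, by Proposition \ref{prop:eq}. Since $g(t)$ is complete, we may test against compactly supported cutoffs $\chi_k\nearrow1$ with $|\nabla\chi_k|\le1/k$ to see that $\int_M\operatorname{div}V\,d\mu_{g(t)}=0$. Thus
\begin{equation}\label{eq:parts}
 \|f\|^2=(f,La)=(w,a),\qquad (f,L\dot a)=(w,\dot a).
\end{equation}
Moreover, the first inequality in \eqref{eq:ineq} shows that
\begin{equation}\label{eq:r}
 \dot a=-w+r,\qquad\text{where}\quad \|r\|^2\le C\big(\|a\|^2+\|f\|^2\big).
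\end{equation}

\smallskip
\emph{Step 2: The energy quotient.}
Let $E=\|a\|^2$ and $G=\|f\|^2$. The bounds in Proposition \ref{prop:eq} allow us to differentiate under the integral sign. Since $\Rc$ is bounded, the variation of the metric and volume form contributes $O(E)$ to $\dot E$ and $O(G)$ to $\dot G$. Using \eqref{eq:parts} and the second inequality in \eqref{eq:ineq}, we get
\begin{equation}\label{eq:derivs}
 \dot E=2(a,\dot a)+O(E),\qquad \dot G=2(w,\dot a)+O(E+G).
\end{equation}
In particular, by \eqref{eq:parts} and \eqref{eq:r},
\begin{equation}\label{eq:E}
 \dot E=-2G+2(a,r)+O(E)\ge-C(E+G).
\end{equation}
At times when $E>0$, set $N=G/E$ and $z=w-Na$. Then $(z,a)=0$ by \eqref{eq:parts}, and $\dot a=r-z-Na$. Therefore
\[
 (z,\dot a)=(z,r)-\|z\|^2\le\tfrac14\|r\|^2\le C(E+G).
\]
With \eqref{eq:derivs}, this gives
\begin{equation}\label{eq:N}
 \dot N=\frac{\dot G-N\dot E}{E}=\frac{2(z,\dot a)+O(E+G)}{E}\le C(1+N).
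\end{equation}

Suppose that $E(t_0)>0$ for some $t_0\in[\delta,T)$. Since $E(T)=0$, there is a first time $t_1\in(t_0,T]$ at which $E$ vanishes. By \eqref{eq:N}, $N$ is bounded on $[t_0,t_1)$. Then \eqref{eq:E} gives $\dot E\ge-C'E$ on this interval for some constant $C'$, and so
\[
 E(t_1)\ge e^{-C'(t_1-t_0)}E(t_0)>0 .
\]
This is a contradiction. Hence $a=0$ on $M\times[\delta,T]$.
\end{proof}

\appendix

\section{Non-expansion from the same energy}

The identity in \eqref{eq:E} also yields the forward result. The argument is an energy estimate of the kind used for forward uniqueness in \cite{CG,KEnergy}.

Repeat the construction with $0$ in place of $T$ as the reference time, so that $h=g(0)$, $u_0=\Id$, $A(0)=0$, and $\Hc=\hol(h)$. By \eqref{eq:shi} and \eqref{eq:ym}, $|\dot A|\le Ct^{-1/2}$. Hence $|A|\le C\sqrt t$ and $E(t)\le Ct$. The computations of Sections \ref{sec:equation} and \ref{sec:bu} hold on every interval $[\delta,T]$. By \eqref{eq:adot} and the definition of $w$, the constant in \eqref{eq:r} depends only on $n$ and on bounds for $A$, $F$, and $\nabla\phi$. It is therefore independent of $\delta$, and on all of $(0,T]$ we have
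\[
 \dot E\le-2G+C\sqrt{E(E+G)}+CE\le C'E .
\]
So $E(t)\le e^{C'T}E(\delta)$ for $\delta<t$, and letting $\delta\to0$ gives $a\equiv0$. As in Section \ref{sec:reduction}, it follows that $u_T^{-1}\Hol_p(g(T))u_T\subset\Hol_p(g(0))$, and likewise for $\Hol^0_p$. Applying this to the solution restricted to $[t,T]$ shows that both inclusions in Theorem \ref{thm:main} are equalities.

\end{document}
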